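\documentclass[pra,amsmath,amssymb]{revtex4}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newcommand{\I}{\mathcal{I}}

\begin{document}

\title{Complete correlation inequalities and optimal violations for the multipartite Wigner's friend scenario}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Extended Wigner's friend experiments test whether recorded outcomes are observer-independent facts.
Ding \emph{et al.} proposed such an experiment with three laboratories, in which a W state violates a two-setting correlation inequality by the factor $3/2$.
We treat any number $n$ of laboratories and any number of settings, assuming only Local Friendliness.
We obtain a complete set of correlation inequalities, indexed by the logically consistent classical processes, and prove that their largest quantum violation is exactly $2^{(n-1)/2}$, with no restriction on the dimension.
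For three laboratories the optimum is therefore $2$, although tripartite Bell violations are unbounded.
For qubits measured in fixed planes we find the optimum for every state; it is $\sqrt{7/3}$ for the W-state experiment.
We also show that inequalities from processes without causal order are needed from three laboratories on, and that the threshold visibility for locally depolarized qubits is exactly $1/\sqrt2$.
\end{abstract}

\maketitle

\section{Introduction}

An outcome that one observer has written down is normally taken to be a fact for everyone.
Wigner's thought experiment \cite{Wigner} calls this into question.
A friend in a sealed laboratory measures a qubit and sees a definite result, while an outside observer who applies unitary quantum mechanics to the laboratory assigns it a superposition of both results.

Brukner \cite{Brukner} turned this tension into a no-go theorem by using two entangled laboratories, and Proietti \emph{et al.} \cite{Proietti} implemented his scenario with photons and fusion gates.
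Ding \emph{et al.} \cite{Ding} extended that construction to three laboratories sharing a W state.
They used the two-setting inequality $\I\le1$ of Werner, Wolf, \.Zukowski and Brukner (WWZB) \cite{WW,ZB}, obtained $\I=3/2$, and asked which other multipartite inequalities can serve the same purpose.

The standard assumptions for such tests are those of Local Friendliness (LF), due to Bong \emph{et al.} \cite{Bong}.
They assign values only to outcomes that are actually observed, and so are weaker than the joint distribution for all settings assumed in Refs.~\cite{Brukner,Ding}.
The same constraints define the partially deterministic polytopes \cite{Woodhead,HWC}.
With two settings per laboratory, LF and Bell locality allow the same statistics \cite{Bong,HC}.
Known Bell results then carry over, including the Greenberger-Horne-Zeilinger (GHZ) argument \cite{Brukner,Leegwater,Xiang} and the two-setting maximum $2^{(n-1)/2}$ \cite{Mermin,WW}.
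With more settings the two notions differ, and a Bell inequality need not be an LF inequality.
Bong \emph{et al.} listed the LF inequalities for two laboratories and three settings, Haddara and Cavalcanti \cite{HC} classified the scenarios in which the two notions coincide, and further families of inequalities were derived in Refs.~\cite{Moreno,Walleghem}.
To our knowledge, neither a complete set of correlation inequalities nor the largest quantum violation is known for many laboratories with arbitrarily many settings.

In this paper we determine both.
Theorem~\ref{complete} gives a necessary and sufficient condition for correlations to obey LF.
Theorem~\ref{max} shows that no number of settings and no dimension raises the violation above $2^{(n-1)/2}$.
Theorem~\ref{plane} gives the optimum for every multiqubit state under coplanar measurements, and improves the value of Ref.~\cite{Ding} with the same source and the same friends.
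We then exhibit a type of inequality that first appears with three laboratories, and bound what can be gained from the full statistics.
All results are analytic.

\section{The multipartite Wigner's friend scenario}

Consider $n\ge2$ separated laboratories.
The friend in laboratory $i$ records $c_i=\pm1$.
The observer outside then chooses a setting $k_i\in\{0,1,\dots,m_i\}$ and obtains $a_i=\pm1$.
The setting $k_i=0$ consists of reading the record.
We write $p(a|k)$ for the observed statistics and reserve the letter $x$ for strings of settings with no zero entry.
For a string of signs put $\hat a=a_1\cdots a_n$.
The correlations are $E_k=\sum_a\hat a\,p(a|k)$.

Quantum mechanically, a friend's measurement of an observable $A_0$ is an isometry $V$ into the system and a memory.
For example, the heralded fusion gate of Refs.~\cite{Proietti,Ding} acts, up to a constant factor, as $|0\rangle\mapsto|01\rangle$, $|1\rangle\mapsto|10\rangle$, which is a measurement of $\sigma_z$.
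Reading the memory gives $A_0$, and measuring $VAV^\dagger$ gives any other observable $A$ of the incoming system.
Hence all quantum correlations
\begin{equation}
E_k=\big\langle A^{(1)}_{k_1}\otimes\cdots\otimes A^{(n)}_{k_n}\big\rangle
\end{equation}
can occur in the scenario \cite{HC}.

Call an array $N(s|x)$, with $s\in\{\pm1\}^n$, \emph{no-signalling} if for each $i$ the sum $\sum_{s_i}N(s|x)$ does not depend on $x_i$.
Its \emph{weight} $\mu(N)=\sum_sN(s|x)$ is then independent of $x$.
A \emph{box} is a nonnegative no-signalling array.

The LF assumptions are as follows \cite{Bong,HC}.
By absoluteness of observed events, $p$ is a marginal of a distribution $P(a,c|k)$ in which $a_i=c_i$ whenever $k_i=0$.
By locality and freedom of choice, the joint distribution of $c$ and of the outcomes of any set of laboratories does not depend on the settings of the others.
Putting $N_c(a|x)=P(a,c|x)$, we obtain boxes $N_c$ with $\sum_c\mu(N_c)=1$ such that
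\begin{equation}\label{LF}
p(a|k)=\sum_c\delta_{a_J,c_J}\,N_c(a_{\bar J}|k_{\bar J}),\qquad J=\{i:k_i=0\}.
\end{equation}
Here the last factor is the marginal of $N_c$ on the laboratories outside $J$.
Conversely, for any such boxes the summand in Eq.~(\ref{LF}) is an admissible $P(a,c|k)$.
We call Eq.~(\ref{LF}) an LF model.

For $S\subseteq\{1,\dots,n\}$, let $x^S$ be $x$ with the entries outside $S$ replaced by $0$.
Define $Q$ by the Fourier pair
\begin{equation}\label{Q}
Q(s|x)=2^{-n}\sum_S E_{x^S}\prod_{i\in S}s_i,\qquad
E_{x^S}=\sum_sQ(s|x)\prod_{i\in S}s_i .
\end{equation}
The array $Q$ is no-signalling, because summing over $s_i$ removes all terms with $i\in S$.
For quantum correlations,
\begin{equation}\label{K}
Q(s|x)=\Big\langle\bigotimes_iK^{(i)}_{s_i|x_i}\Big\rangle,\qquad
K^{(i)}_{\pm|x_i}=\tfrac12\big(A^{(i)}_0\pm A^{(i)}_{x_i}\big).
\end{equation}
We extend the quantity $\I$ of Ref.~\cite{Ding} to any number of settings by
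\begin{equation}\label{I}
\I(E)=\min\{\mu(N):\ N\text{ is a box and }N(s|x)\ge|Q(s|x)|\text{ for all }s,x\}.
\end{equation}

A \emph{process} is an array $w(x|s)\ge0$ such that
\begin{equation}\label{process}
\sum_{s,x}w(x|s)N(s|x)=\mu(N)\quad\text{for every no-signalling array }N.
\end{equation}
It suffices to check this for the deterministic boxes $\prod_i\delta_{s_i,g_i(x_i)}$, since they span the no-signalling arrays.
Thus processes are exactly the logically consistent classical processes of Baumeler and Wolf \cite{BW}, and they form a polytope.
Their reading as measurements on boxes is known \cite{SB,Leitherer}.

\begin{theorem}\label{complete}
For any numbers of laboratories and settings,
\begin{equation}\label{dual}
\I(E)=\max_{w}\sum_{s,x}w(x|s)\,|Q(s|x)|,
\end{equation}
where $w$ runs over the processes.
The correlations $E$ arise from an LF model if and only if $\I(E)\le1$.
In that case the statistics $p(a|k)=2^{-n}(1+\hat aE_k)$ have an LF model.
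\end{theorem}

\begin{proof}
Write $cs$ for the string $(c_1s_1,\dots,c_ns_n)$.
In an LF model,
\[
Q(s|x)=\sum_c\hat c\,N_c(cs|x),
\]
because by Eq.~(\ref{LF}) both sides have the Fourier coefficients $E_{x^S}$.
So $|Q|$ is bounded by the box $\sum_cN_c(cs|x)$, which has weight one.

Conversely, let $N\ge|Q|$ be a box of weight at most one.
Add a constant to make its weight one, and set
\[
N_c(cs|x)=2^{-n}\big[N(s|x)+\hat c\,Q(s|x)\big].
\]
These are boxes of total weight one, and $\sum_c\hat cN_c(cs|x)=Q(s|x)$.
They therefore reproduce $E$.
The product of the outcomes over a nonempty proper subset $R$ of the laboratories has mean zero, since $\prod_{i\in R}c_i$ and $\hat c\prod_{i\in R}c_i$ both sum to zero over $c$.
This gives the stated $p$.

Finally, Eq.~(\ref{I}) is a linear program over the vector space of no-signalling arrays, with the sole constraint $N\ge|Q|$.
It is feasible and bounded below.
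For multipliers $w\ge0$ its Lagrangian is $\mu(N)-\sum wN+\sum w|Q|$, which is bounded below in $N$ exactly when Eq.~(\ref{process}) holds.
Linear programming duality gives Eq.~(\ref{dual}).
\end{proof}

By Theorem~\ref{complete}, $\I$ is a norm whose unit ball is the set of LF correlations.
So $\I(E)$ is the largest factor by which $E$ violates any linear LF correlation inequality, and $vE$ obeys LF exactly for visibilities $v\le1/\I(E)$.

If every $m_i=1$, the only process is $w=1$, and we recover the WWZB inequality $\sum_s|Q(s)|\le1$.
With more settings, the simplest processes are the \emph{sequential} ones.
They go through the laboratories one at a time, choosing the next laboratory and its $x_i$ from the signs $s_j$ already met.
This defines a function $x=f(s)$.
Each deterministic box is consistent with exactly one $s$, so $w(x|s)=\delta_{x,f(s)}$ is a process, and
\begin{equation}\label{seq}
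\sum_s|Q(s|f(s))|\le1 .
\end{equation}
As Bell inequalities, these belong to the family of Refs.~\cite{WuZong,LPZB}, with some settings identified.
A process is only a rule for combining measured correlations; the observers still choose their settings independently.

\section{Quantum violations and noise}

\subsection{The largest violation}

We use the following bound twice.
If $M$ and $G$ are boxes, then
\begin{equation}\label{CS}
Q(s|x)^2\le M(s|x)\,G(s|x)\ \text{ for all }s,x
\quad\Longrightarrow\quad \I(E)\le\sqrt{\mu(M)\mu(G)} .
\end{equation}
Indeed, $(\lambda M+G/\lambda)/2$ is a box that bounds $|Q|$ for every $\lambda>0$, and we may optimize $\lambda$.

\begin{theorem}\label{max}
For $n$ laboratories, any numbers of settings and any local dimensions, quantum correlations satisfy
\begin{equation}
\I(E)\le2^{(n-1)/2}.
\end{equation}
The bound is attained by a GHZ state.
\end{theorem}

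\begin{proof}
We may assume that the state $\psi$ is pure.
We may also assume $A^2=1$ for every observable, by replacing $-1\le A\le1$ with $A\otimes\sigma_z+\sqrt{1-A^2}\otimes\sigma_x$ and adding a local ancilla in the state $|0\rangle$.
In each laboratory we then have
\begin{equation}\label{alg}
K_{+|x_i}^2+K_{-|x_i}^2=1,\qquad K_{+|x_i}K_{-|x_i}+K_{-|x_i}K_{+|x_i}=0 .
\end{equation}
Put
\[
\phi_{s|x}=\Big(\bigotimes_iK^{(i)}_{s_i|x_i}\Big)\psi,\qquad M(s|x)=\|\phi_{s|x}\|^2 .
\]
By the first relation in Eq.~(\ref{alg}), $M$ is a box of weight one.
The number $Q(s|x)=\langle\psi|\phi_{s|x}\rangle$ is real.
Let $g=Q^2/M\in[0,1]$, with $g=0$ where $M=0$.

Fix $x$, and take $s,t$ with $\hat s=1$ and $\hat t=-1$.
These strings differ in an odd number of places.
By the second relation in Eq.~(\ref{alg}), the two Hermitian product operators anticommute, so $\mathrm{Re}\langle\phi_{s|x}|\phi_{t|x}\rangle=0$.
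Bessel's inequality for the real inner product $\mathrm{Re}\langle\cdot|\cdot\rangle$ gives
\begin{equation}\label{bessel}
g(s|x)+g(t|x)\le\|\psi\|^2=1 .
\end{equation}
Now define
\[
\gamma(x)=\max_{s:\,\hat s=1}g(s|x),\qquad
G(s|x)=\begin{cases}\gamma(x),&\hat s=1,\\ 1-\gamma(x),&\hat s=-1.\end{cases}
\]
Equation~(\ref{bessel}) shows that $g\le G$.
Changing one sign changes $\hat s$, so $\sum_{s_i}G(s|x)=1$ for every $i$.
Hence $G$ is a box of weight $2^{n-1}$, however $\gamma$ depends on $x$.
Since $Q^2=Mg\le MG$, Eq.~(\ref{CS}) proves the bound.

Equality follows from the known two-setting construction \cite{Mermin,WW}.
Take $A_0=\sigma_x$, $A_1=\sigma_y$ and
\begin{equation}\label{GHZ}
|\mathrm{GHZ}_n\rangle=\tfrac1{\sqrt2}\big(|0\cdots0\rangle+e^{i\chi}|1\cdots1\rangle\big),\qquad\chi=(n+1)\pi/4 .
\end{equation}
Equatorial spin measurements at azimuths $\varphi_i$ have correlation $\cos(\chi-\sum_i\varphi_i)$, and $\sqrt2K_{\pm|1}$ has azimuth $\pm\pi/4$.
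So all $2^n$ numbers $|Q(s)|$ equal $2^{-(n+1)/2}$, and their sum is $2^{(n-1)/2}$.
\end{proof}

For three laboratories the optimum is thus $\I=2$, and the least visibility at which any correlation test can succeed is $1/2$, against $2/3$ in Ref.~\cite{Ding}.
The fusion gates and measurements of that paper suffice, provided each of the three qubits of Eq.~(\ref{GHZ}) is first rotated so that $(\sigma_x,\sigma_y)$ becomes $(\sigma_z,\sigma_x)$.
In contrast, tripartite Bell correlation inequalities have arbitrarily large quantum violations as the dimension and the number of settings grow \cite{PG}.

\subsection{Coplanar measurements and the W state}

Suppose that laboratory $i$ receives a qubit and that all its observables have the form $u\cdot\sigma$, with $u$ a unit vector in a fixed two-dimensional subspace $P_i\subset\mathbb R^3$.
The planar correlation tensor $T\in P_1\otimes\cdots\otimes P_n$ is defined by
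\[
T\cdot(u_1\otimes\cdots\otimes u_n)=\Big\langle\bigotimes_iu_i\cdot\sigma\Big\rangle .
\]
Let $\|T\|^2$ be the sum of the squares of its $2^n$ components.

\begin{theorem}\label{plane}
For every $n$-qubit state and all measurements in the planes $P_i$, one has $\I(E)\le\|T\|$.
For every choice of the friends' directions in these planes, equality is attained with at most $2^{i-1}$ further settings in laboratory $i$.
\end{theorem}

\begin{proof}
In one laboratory, let $u_0$ be the friend's direction and $u$ another setting.
The vectors $(u_0\pm u)/2$ are orthogonal and sum to $u_0$.
Hence there is an orthonormal basis $e_\pm$ of the plane with
\begin{equation}\label{basis}
\tfrac12(u_0\pm u)=(u_0\cdot e_\pm)\,e_\pm .
\end{equation}
Conversely, every orthonormal basis arises in this way, from the unit vector $u=(u_0\cdot e_+)e_+-(u_0\cdot e_-)e_-$.
Put $U=\bigotimes_iu_0^{(i)}$ and $e_{s|x}=\bigotimes_ie^{(i)}_{s_i|x_i}$.
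Then Eq.~(\ref{K}) becomes
\[
Q(s|x)=(U\cdot e_{s|x})\,(T\cdot e_{s|x}).
\]
For any tensor $Y$, the array $(Y\cdot e_{s|x})^2$ is a box of weight $\|Y\|^2$, by completeness of each basis.
Since $\|U\|=1$, Eq.~(\ref{CS}) gives $\I\le\|T\|$.

For equality, we claim that for any two tensors $Y,Z$ of equal norm, the bases can be chosen sequentially so that $|Y\cdot e_{s|f(s)}|=|Z\cdot e_{s|f(s)}|$ for all $s$.
Let $Y_e$ and $Z_e$ be the contractions with $e\in P_1$.
The quadratic form $\|Y_e\|^2-\|Z_e\|^2$ on $P_1$ has trace zero.
It therefore vanishes on the orthonormal basis $e_\pm$ that bisects its principal axes.
For each sign, $Y_{e_\pm}$ and $Z_{e_\pm}$ have equal norm and one factor fewer.
Repeating the step $n$ times leaves scalars of equal modulus, which proves the claim.
Laboratory $i$ needs one basis for each $(s_1,\dots,s_{i-1})$.

Apply the claim to $Y=T$ and $Z=\|T\|U$, and realize the bases by Eq.~(\ref{basis}).
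Then
\[
\sum_s|Q(s|f(s))|=\|T\|\sum_s(U\cdot e_{s|f(s)})^2=\|T\| . \qedhere
\]
\end{proof}

The condition $\|T\|\le1$ was introduced in Ref.~\cite{ZB} as sufficient for two-setting local realism.
Laskowski \emph{et al.} \cite{LPZB} showed that its failure leads to the violation of a multisetting Bell inequality.
Theorem~\ref{plane} adds that one observable in each laboratory can be kept fixed throughout, as the friend's must be, and that under LF no correlation inequality does better.
The latter statement is false for Bell inequalities \cite{Zuk93}.

For the $n$-qubit W state and the $xz$ plane, the nonzero components of $T$ are $T_{z\cdots z}=-1$ and the $\binom n2$ components with exactly two indices $x$, each equal to $2/n$.
As in Ref.~\cite{LPZB}, $\|T\|^2=3-2/n$.
The optimal LF violation in this plane is therefore $\sqrt{3-2/n}$.
The states of Ref.~\cite{Ding} are obtained from the three-qubit W state by applying $\cos\theta\,\sigma_z+\sin\theta\,\sigma_x$ to one qubit, which preserves the plane.
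So for every $\theta$,
\begin{equation}
\I_{\max}=\sqrt{7/3}\approx1.528>3/2 .
\end{equation}

Explicit settings for $\theta=0$ are as follows.
Write $A,B,C$ for the observables of Alice, Bob and Charlie.
Equation~(\ref{seq}) and the triangle inequality give the LF inequality
\begin{equation}\label{Wineq}
\tfrac14\sum_{s,t=\pm}\big|\big\langle(A_0+sA_1)(B_0+tB_s)\,C_{st}\big\rangle\big|\le1 .
\end{equation}
Take $A_0=B_0=\sigma_z$, $A_1=\sigma_x$ and $B_s=(\sigma_z-4s\sigma_x)/\sqrt{17}$.
Contracting $T$ with $(A_0+sA_1)/2$ and $(B_0+tB_s)/2$ leaves the vector with $(z,x)$ components
\[
\tfrac1{12}\Big(-3-\tfrac{11t}{\sqrt{17}},\ 2s-\tfrac{6st}{\sqrt{17}}\Big),
\qquad\text{of length }\tfrac{\sqrt{21}}{12}\Big(1+\tfrac t{\sqrt{17}}\Big).
\]
Choosing $C_{st}$ along this vector makes the left-hand side of Eq.~(\ref{Wineq}) equal to $\sqrt{21}/3=\sqrt{7/3}$.

\subsection{A tripartite inequality without causal order}

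Every classical process for two parties is a mixture of sequential ones \cite{OCB}, so Eq.~(\ref{seq}) is complete for two laboratories.
For three laboratories with settings $0,1,2$, consider the rule
\[
f_i(s)=\begin{cases}2,&(s_{i+1},s_{i+2})=(+,-),\\1,&\text{otherwise,}\end{cases}
\]
with indices taken modulo $3$.
This is the process of Ara\'ujo, Feix, Baumeler and Wolf \cite{BW}.
No laboratory comes first in it.

To verify Eq.~(\ref{process}), split the six nonconstant strings $s$ into the pairs $(\pm,+,-)$, $(-,\pm,+)$ and $(+,-,\pm)$.
In each pair, only the laboratory with the free sign has setting $2$.
After summing over that sign, no-signalling allows us to change the setting to $1$.
Hence $\sum_sN(s|f(s))=\sum_sN(s|111)=\mu(N)$.
With $K_\pm=(A_0\pm A_1)/2$ in each laboratory and $A_2=K_{+|2}-K_{-|2}$, Theorem~\ref{complete} gives
\begin{equation}\label{noncausal}
|\langle K_+K_+K_+\rangle|+|\langle K_-K_-K_-\rangle|
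+|\langle A_2K_+K_-\rangle|+|\langle K_-A_2K_+\rangle|+|\langle K_+K_-A_2\rangle|\le1 .
\end{equation}
As a Bell inequality, this is of the three-setting type described in Ref.~\cite{Zuk06}.
Here it follows from LF alone.

\begin{theorem}\label{needed}
There are quantum correlations of three laboratories that violate Eq.~(\ref{noncausal}) and satisfy all sequential inequalities (\ref{seq}).
\end{theorem}

\begin{proof}
Write $X=\sigma_x$ and $Y=\sigma_y$.
The source draws three independent uniform signs $h_i$ and prepares the joint eigenstate of the commuting operators $XXY$, $YXX$, $XYX$ with eigenvalues $h_1,h_2,h_3$.
Laboratory $i$ receives one qubit and the classical sign $h_i$.
It uses
\[
A_0=(X+Y)/\sqrt2,\qquad A_1=(X-Y)/\sqrt2,\qquad A_2=H:=h_iX .
\]
Given $h$, the mean of $YYY$ is $-h_1h_2h_3$.
Words in $X,Y$ with an even number of letters $Y$ have mean zero, since they anticommute with $XXY$.
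After averaging over $h$, the only words in $X,Y,H$ with nonzero mean are $HXY$, $YHX$ and $XYH$, and each has mean $1$.
Since $K_+=X/\sqrt2$ and $K_-=Y/\sqrt2$, the left-hand side of Eq.~(\ref{noncausal}) is $3/2$.

Now regard $X,Y,H$ as an orthonormal basis of $\mathbb R^3$.
By linearity, all correlations are contractions of the tensor $HXY+YHX+XYH$.
Contracting any one factor of this tensor with a vector $b$ leaves a tensor of norm $\|b\|$.
For either nonzero setting, $K_{+|x_i}$ and $K_{-|x_i}$ correspond to orthogonal vectors of length $1/\sqrt2$.

In a sequential process the first laboratory has a fixed setting.
For each of its two signs, the other laboratories contribute four mutually orthogonal product vectors of length $1/2$.
By the Cauchy-Schwarz and Bessel inequalities, these four terms sum to at most $1/\sqrt2$.
So every sequential sum is at most $\sqrt2$.
Adding white noise to the qubits, with visibility $2/3<v\le1/\sqrt2$, completes the proof.
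\end{proof}

\subsection{Full statistics and noise}

We now allow tests that use all of $p(a|k)$, with any finite number of outcomes for $k_i\ne0$.
We also allow only $r$ of the laboratories to contain a friend.
The others have no setting $0$, and Eq.~(\ref{LF}) applies with $c\in\{\pm1\}^r$.

\begin{theorem}\label{general}
Let $F$ be a linear functional with $|F|\le1$ on all statistics that have an LF model.
Then quantum statistics satisfy
\begin{equation}
|F(p)|\le\sum_c\sqrt{q_c}\le2^{r/2},
\end{equation}
where $q_c$ is the probability of finding $c$ when all records are read.
For $r<n$ the value $2^{r/2}$ is attained.
\end{theorem}

\begin{proof}
After dilation, the state $\psi$ is pure and the record $c$ corresponds to a product $\Pi_c$ of local projectors.
For $q_c>0$ put $\psi_c=\Pi_c\psi/\sqrt{q_c}$.
Let $O_{a_i|k_i}$ be the effects of the other measurements.
For any vector $\xi$, the array
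\[
L_{c,\xi}(a|k)=\delta_{a_J,c_J}\Big\langle\xi\Big|\bigotimes_{i\notin J}O_{a_i|k_i}\Big|\xi\Big\rangle
\]
is $\|\xi\|^2$ times statistics with an LF model, so $|F(L_{c,\xi})|\le\|\xi\|^2$.
We have
\[
p=\tfrac14\sum_c\sqrt{q_c}\,\big(L_{c,\psi+\psi_c}-L_{c,\psi-\psi_c}\big).
\]
Indeed, the right-hand side equals $\sum_c\delta_{a_J,c_J}\mathrm{Re}\langle\psi|\Pi_c\bigotimes_{i\notin J}O_{a_i|k_i}|\psi\rangle$, and the projectors of the unread records sum to the identity.
The first bound follows from $\|\psi+\psi_c\|^2+\|\psi-\psi_c\|^2=4$, and the second from the Cauchy-Schwarz inequality.

For $r<n$, use the $r$ laboratories with friends and one without, whose observables we call $C_y$.
For any function $y(s)$, LF implies
\[
\sum_{s\in\{\pm1\}^r}\big|\langle K_{s_1|1}\cdots K_{s_r|1}\,C_{y(s)}\rangle\big|\le1 .
\]
This holds because each term is at most the probability that $a_ic_i=s_i$ for all $i\le r$, and that probability does not depend on $y$.
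For the state $|\mathrm{GHZ}_{r+1}\rangle$, with $C_{y(s)}=\sigma_y$ if $\hat s=1$ and $C_{y(s)}=\sigma_x$ otherwise, each term equals $2^{-r/2}$.
Fixing the signs of the terms gives the required $F$.
\end{proof}

Signed local models were used by Loubenets \cite{Loubenets} to obtain the analogous bound for two-setting Bell inequalities.
Under LF the number of settings plays no role.

\begin{theorem}\label{noise}
(a) Let each qubit of an arbitrary $n$-qubit state pass through the channel $\rho\mapsto\eta\rho+(1-\eta)\,\mathrm{tr}(\rho)\,1/2$ before entering its laboratory.
If $0\le\eta\le1/\sqrt2$, the full statistics have an LF model for all generalized measurements.
If $\eta>1/\sqrt2$, GHZ states violate LF for all large $n$.

(b) Let a GHZ state be mixed with white noise at visibility $v$.
If $v\le1/(1+2^{(n-1)/2})$, the full statistics have an LF model for spin measurements along arbitrary directions.
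If $v>2^{-(n-1)/2}$, LF can be violated.
\end{theorem}

\begin{proof}
The violations follow from Eq.~(\ref{GHZ}), whose correlations are multiplied by $\eta^n$ in (a) and by $v$ in (b).

(a) Coarse-graining preserves LF models, so we may assume that all effects have rank one.
In one laboratory, write the friend's effects as $\alpha_c(1+u_c\cdot\sigma)$ and those of another setting as $\beta_a(1+u'_a\cdot\sigma)$.
Here the vectors are unit vectors, $\sum\alpha_c=\sum\beta_a=1$, and $\sum\alpha_cu_c=\sum\beta_au'_a=0$.
Put
\[
\Gamma_{c,a}=\alpha_c\beta_a\big[1+\tfrac12u_c\cdot u'_a+\eta\,(u_c+u'_a)\cdot\sigma\big].
\]
These operators are positive, because $\eta\|u_c+u'_a\|\le\sqrt{1+u_c\cdot u'_a}\le1+\frac12u_c\cdot u'_a$.
Their marginals are $\alpha_c(1+\eta u_c\cdot\sigma)$ and $\beta_a(1+\eta u'_a\cdot\sigma)$, which are the two measurements preceded by the channel.
The first marginal does not depend on the setting.
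Hence $N_c(a|x)=\langle\bigotimes_i\Gamma^{(i,x_i)}_{c_i,a_i}\rangle$, evaluated in the noiseless state, is an LF model.

(b) Let $p_0$ be the statistics of the equal mixture of $|0\cdots0\rangle$ and $|1\cdots1\rangle$.
This state is separable, so $p_0$ has an LF model.
The off-diagonal part of the GHZ state adds $2^{-n}\hat aE'_k$, where $E'_k$ is the GHZ correlation of the equatorial components of the observables.
Thus
\[
p(a|k)=v\,p_0(a|k)+(1-v)\,2^{-n}\Big(1+\hat a\,\frac v{1-v}E'_k\Big).
\]
The equatorial components have norm at most one, so $\I(E')\le2^{(n-1)/2}$ by Theorem~\ref{max}.
By the last statement of Theorem~\ref{complete}, the second term has an LF model when $v/(1-v)\le2^{-(n-1)/2}$.
\end{proof}

Part (a) combines two known ideas.
Any two qubit measurements are compatible at visibility $1/\sqrt2$ \cite{DFK}, and a measurement that is compatible with each of the others separately can be given a predetermined outcome \cite{Li}.

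Nonlocal statistics that allow predetermined outcomes for any one choice of settings are known from randomness certification \cite{Acin,RLP}.
Theorem~\ref{noise} locates this effect in noisy GHZ states.
\.Zukowski \cite{Zuk93} showed that equatorial GHZ correlations violate local realism at every visibility above $2(2/\pi)^n$.
For every $n\ge6$ this number is smaller than $1/(1+2^{(n-1)/2})$, and the ratio of the two grows exponentially with $n$.
Between them, the state is Bell nonlocal but violates no LF inequality with spin measurements.
Likewise, for $2/\pi<\eta\le1/\sqrt2$ and large $n$, the locally depolarized GHZ state is Bell nonlocal but has an LF model for all measurements.

\section{Discussion and summary}

We have found all LF constraints on the correlations of $n$ laboratories with any number of settings, and their largest quantum violation, $2^{(n-1)/2}$.
For the tripartite experiment of Ref.~\cite{Ding}, additional settings raise the violation from $3/2$ to $\sqrt{7/3}$, which is optimal in its measurement plane.
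A GHZ source raises it to $2$, which is optimal over all states, dimensions and settings.

The proof of Theorem~\ref{max} shows why Wigner's friend tests scale differently from Bell tests.
The array $G$ is, up to normalization, a box of Popescu-Rohrlich type \cite{PR}, with a parity that may depend on the settings in any way.
Local realism forbids such a box but LF permits it, and it absorbs whatever the extra settings could gain.

Two questions remain open.
When every laboratory contains a friend and inequalities beyond the correlations $E_k$ are allowed, Theorems~\ref{max} and \ref{general} place the largest violation between $2^{(n-1)/2}$ and $2^{n/2}$, but do not fix it.
We have also not determined whether noncoplanar settings improve the value $\sqrt{7/3}$ for the W state.

\begin{thebibliography}{99}
\bibitem{Wigner} E. P. Wigner, in \emph{The Scientist Speculates}, edited by I. J. Good (Heinemann, London, 1961).
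\bibitem{Brukner} \v C. Brukner, Entropy \textbf{20}, 350 (2018).
\bibitem{Proietti} M. Proietti \emph{et al.}, Sci. Adv. \textbf{5}, eaaw9832 (2019).
\bibitem{Ding} D. Ding, C. Wang, Y.-Q. He, T. Hou, T. Gao, and F.-L. Yan, \emph{A scalable tripartite Wigner's friend scenario}, arXiv preprint (September 2021).
\bibitem{WW} R. F. Werner and M. M. Wolf, Phys. Rev. A \textbf{64}, 032112 (2001).
\bibitem{ZB} M. \.Zukowski and \v C. Brukner, Phys. Rev. Lett. \textbf{88}, 210401 (2002).
\bibitem{Bong} K.-W. Bong \emph{et al.}, Nat. Phys. \textbf{16}, 1199 (2020).
\bibitem{Woodhead} E. Woodhead, Ph.D. thesis, Universit\'e libre de Bruxelles (2014).
\bibitem{HWC} M. Haddara, H. M. Wiseman, and E. G. Cavalcanti, arXiv:2510.25127.
\bibitem{HC} M. Haddara and E. G. Cavalcanti, arXiv:2407.20346.
\bibitem{Leegwater} G. Leegwater, Found. Phys. \textbf{52}, 68 (2022).
\bibitem{Xiang} Y. Xiang, arXiv:2612.43244.
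\bibitem{Mermin} N. D. Mermin, Phys. Rev. Lett. \textbf{65}, 1838 (1990).
\bibitem{Moreno} G. Moreno, R. Nery, C. Duarte, and R. Chaves, arXiv:2112.11223.
\bibitem{Walleghem} L. Walleghem, Y. Y\=\i ng, R. Wagner, and D. Schmid, Quantum \textbf{9}, 1819 (2025).
\bibitem{BW} \"A. Baumeler and S. Wolf, New J. Phys. \textbf{18}, 013036 (2016).
\bibitem{SB} A. J. Short and J. Barrett, New J. Phys. \textbf{12}, 033034 (2010).
\bibitem{Leitherer} A. Leitherer, K. Simonov, R. Kunjwal, A. Ac\'in, K. Sengupta, and H. Dourdent, arXiv:2610.23367.
\bibitem{WuZong} X.-H. Wu and H.-S. Zong, Phys. Lett. A \textbf{307}, 262 (2003).
\bibitem{LPZB} W. Laskowski, T. Paterek, M. \.Zukowski, and \v C. Brukner, Phys. Rev. Lett. \textbf{93}, 200401 (2004).
\bibitem{PG} D. P\'erez-Garc\'ia, M. M. Wolf, C. Palazuelos, I. Villanueva, and M. Junge, Commun. Math. Phys. \textbf{279}, 455 (2008).
\bibitem{Zuk93} M. \.Zukowski, Phys. Lett. A \textbf{177}, 290 (1993).
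\bibitem{OCB} O. Oreshkov, F. Costa, and \v C. Brukner, Nat. Commun. \textbf{3}, 1092 (2012).
\bibitem{Zuk06} M. \.Zukowski, arXiv:quant-ph/0611086.
\bibitem{Loubenets} E. R. Loubenets, arXiv:1602.04645.
\bibitem{DFK} S. Designolle, M. Farkas, and J. Kaniewski, New J. Phys. \textbf{21}, 113053 (2019).
\bibitem{Li} Y. Li, Y. Xiang, J. Tura, and Q. He, arXiv:2409.14991.
\bibitem{Acin} A. Ac\'in, D. Cavalcanti, E. Passaro, S. Pironio, and P. Skrzypczyk, Phys. Rev. A \textbf{93}, 012319 (2016).
\bibitem{RLP} R. Ramanathan, Y. Liu, and S. Pironio, arXiv:2408.03665.
\bibitem{PR} S. Popescu and D. Rohrlich, Found. Phys. \textbf{24}, 379 (1994).
\end{thebibliography}

\end{document}
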